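\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\oN}{\overline{N}}
\newcommand{\crit}{\chi_{\rm cr}}

\title[Chv\'atal-type conditions for clique factors]{Chv\'atal-type conditions for clique factors,\\ powers of cycles and mixed tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2013, Balogh, Kostochka and Treglown asked whether the Hajnal--Szemer\'edi theorem holds under a degree sequence condition modelled on Chv\'atal's theorem for Hamilton cycles. We give a positive answer, up to an error of $o(n)$, for cliques of every order $r$. The same condition forces the $(r-1)$th power of a Hamilton cycle, and every $r$-colourable spanning graph of bounded degree and sublinear bandwidth. We also prove a Chv\'atal-type version of the K\"uhn--Osthus tiling theorem, in which the tiles may differ and grow with $n$.
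\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the oldest problems in extremal graph theory is to decide from the degrees of a graph whether it contains a given spanning subgraph. Throughout, $G$ is a graph on $n$ vertices with degree sequence $d_1\le\dots\le d_n$. For Hamilton cycles the answer came in three stages. Dirac~\cite{Dir} required all degrees to be large. P\'osa~\cite{Pos} allowed many small degrees, provided that they increase steadily. Finally, Chv\'atal~\cite{Chv} allowed small degrees to be paid for with large ones: a graph with $n\ge3$ is Hamiltonian if $d_i\ge i+1$ or $d_{n-i}\ge n-i$ for every $i<n/2$.

For guest graphs of higher chromatic number, the first stage is well understood. Hajnal and Szemer\'edi~\cite{HS} proved that $\delta(G)\ge(1-1/r)n$ forces a \emph{$K_r$-factor}, that is, a partition of $V(G)$ into $r$-cliques, whenever $r$ divides $n$. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} found the $(r-1)$th power of a Hamilton cycle under the same condition for large $n$. B\"ottcher, Schacht and Taraz~\cite{BST} extended this, with an error term, to $r$-colourable graphs of bounded degree and sublinear bandwidth. Koml\'os~\cite{Kom} and K\"uhn and Osthus~\cite{KO} treated tilings with an arbitrary fixed graph.

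The second stage has been reached asymptotically. Confirming an approximate form of a conjecture of Balogh, Kostochka and Treglown~\cite{BKT}, Treglown~\cite{Tre} showed that $G$ has a $K_r$-factor if $r$ divides $n$ and
\begin{equation}\label{eq:posa}
d_i\ge \frac{r-2}{r}\,n+i+o(n)\qquad\text{for all } i\le n/r .
\end{equation}
Staden and Treglown~\cite{ST} obtained the square of a Hamilton cycle from this condition with $r=3$. Lang and Sanhueza-Matamala~\cite{LS} obtained all powers and a bandwidth theorem. P\'osa-type results for general tiles are due to Hyde, Liu and Treglown~\cite{HLT} and Hyde and Treglown~\cite{HT}, and for mixed tilings to Hurley, Joos and Lang~\cite{HJL}.

The third stage is the subject of the following question.

\begin{question}[Balogh, Kostochka and Treglown~\cite{BKT}]\label{q:BKT}
Let $r\ge2$ divide $n$. Suppose that for every $1\le i\le n/r$,
\begin{equation}\label{eq:BKT}
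d_i\ge \frac{r-2}{r}\,n+i\qquad\text{or}\qquad d_{n-(r-1)i+1}\ge n-i .
\end{equation}
Does $G$ have a $K_r$-factor?
\end{question}

Neither alternative can be weakened at any index $i<n/r$ (see Appendix~\ref{app}). For $r=2$ the answer is positive by Chv\'atal's theorem, and Knox and Treglown~\cite{KT} proved a corresponding bandwidth theorem for bipartite graphs. For $r\ge3$ we know of no earlier answer, even an approximate one. The difficulty is that \eqref{eq:BKT} may switch between its alternatives arbitrarily often. In particular it permits vertices of constant degree, whereas \eqref{eq:posa} forces minimum degree at least $(r-2)n/r$.

\smallskip

We answer Question~\ref{q:BKT} asymptotically for every $r$, and we also carry the other results above to the third stage. For a real number $\chi>1$ we always write
\[
r=\lceil\chi\rceil\qquad\text{and}\qquad \sigma=\chi-(r-1)\in(0,1].
\]

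\begin{definition}\label{def:chvatal}
The graph $G$ is \emph{$(\chi,\mu)$-Chv\'atal} if for every integer $1\le i\le n/\chi$ at least one of the following holds:
\begin{enumerate}[(C1)]
\item $d_i\ge (r-2)n/\chi+\sigma i+\mu n$;
\item at least $(\chi-1)i+\mu n$ vertices have degree at least $n-i$.
\end{enumerate}
\end{definition}

For $\chi=r$ and $\mu=0$ this is exactly \eqref{eq:BKT}. Requiring (C1) for all $i$ gives the P\'osa-type condition of~\cite{HJL,HLT,HT,LS,ST,Tre}. Recall that a graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ places apart.

\begin{theorem}\label{thm:cliques}
For all integers $r,\Delta\ge2$ and $\mu>0$, there is $\beta>0$ such that every sufficiently large $(r,\mu)$-Chv\'atal graph $G$ on $n$ vertices contains
\begin{enumerate}[\upshape(a)]
\item a $K_r$-factor, provided that $r$ divides $n$,
\item the $(r-1)$th power of a Hamilton cycle, and
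\item every $r$-colourable graph on $n$ vertices with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{enumerate}
\end{theorem}

The error term can be moved from the hypothesis to the conclusion. We do not remove it altogether, so the exact form of Question~\ref{q:BKT} remains open.

\begin{corollary}\label{cor:almost}
For all $r\ge2$, $\rho>0$ and sufficiently large $n$ divisible by $r$, every graph satisfying \eqref{eq:BKT} for all $i\le n/r$ contains disjoint $r$-cliques covering at least $(1-\rho)n$ vertices.
\end{corollary}

Our last result concerns general tiles. Let $F$ be a graph with chromatic number $r$, and let $\alpha(F)$ be the least proportion of vertices in a colour class of a proper $r$-colouring of $F$. The \emph{critical chromatic number} of $F$ is $\crit(F)=(r-1)/(1-\alpha(F))$. Following~\cite{HJL,KO}, consider the differences between the sizes of two colour classes, taken over all proper $r$-colourings of $F$. We write $F\in\mathcal F_{\rm cr}$ if these differences have greatest common divisor $1$ and, when $r=2$, so do the orders of the components of $F$.

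\begin{theorem}\label{thm:mixed}
For every non-integer $\chi>1$, all $\Delta\in\mathbb N$, $\mu>0$ and sufficiently large $n$, the following holds. Let $H$ be a graph on $n$ vertices with $\Delta(H)\le\Delta$ and $\crit(H)\le\chi$. Suppose that $H$ is a disjoint union of $r$-chromatic graphs from $\mathcal F_{\rm cr}$, each of order at most $\sqrt n/\log n$. Then every $(\chi,\mu)$-Chv\'atal graph on $n$ vertices contains $H$.
\end{theorem}

Together, these theorems give a Chv\'atal-type K\"uhn--Osthus theorem. For a fixed graph $F$ with $\chi(F)\ge3$, put $\chi^*=\crit(F)$ if $F\in\mathcal F_{\rm cr}$ and $\chi^*=\chi(F)$ otherwise. Then every large $(\chi^*,\mu)$-Chv\'atal graph whose order is divisible by $v(F)$ has a perfect $F$-tiling. By~\cite{KO}, the parameter $\chi^*$ cannot be lowered.

\subsection{Host graph properties}
Our approach rests on the central idea of Hurley, Joos and Lang~\cite{HJL}, which builds on~\cite{LS}. They separate a tiling problem into three properties of the host graph: space, divisibility and linkage. These are expressed through the hypergraph of cliques and must survive small deletions. If this hypergraph splits into several tight components, each one is dealt with by a \emph{flexi-chromatic} part of the guest graph, whose colour class sizes can be shifted at will.

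Let $K_r(G)$ be the $r$-uniform hypergraph on $V(G)$ whose edges are the $r$-cliques of $G$, and let $J\subseteq K_r(G)$. Call two edges of $J$ adjacent if they share $r-1$ vertices. The components of this relation are the \emph{tight components} of $J$, and $J$ is \emph{tightly connected} if there is only one. We call $J$ \emph{connected} if any two vertices are joined by a sequence of edges in which consecutive edges intersect. A vertex $v$ is \emph{linked} in $J$ to an edge $D\not\ni v$ if $v$ forms an edge of $J$ with some $r-1$ vertices of $D$. If every vertex is linked to some edge, then $J$ is \emph{linked}.

A \emph{tile} is an ordered $r$-clique $(v_1,\dots,v_r)$. It puts \emph{load} $1$ on each of $v_1,\dots,v_{r-1}$ and load $\sigma$ on $v_r$, so its total load is $\chi$. A \emph{perfect fractional $\chi$-tiling} assigns non-negative weights to the tiles so that every vertex receives total load $1$. For $\chi=r$, this is a perfect fractional matching of $K_r(G)$. Finally, a subgraph $G'\subseteq G$ is an \emph{$\eps$-approximation} of $G$ if $v(G')\ge(1-\eps)n$ and $\deg_{G'}(v)\ge\deg_G(v)-\eps n$ for all $v\in V(G')$.

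\subsection{Main result}
Our main result establishes these properties for Chv\'atal graphs. Part (a) suffices for flexible guest graphs. Cliques have no flexibility, so part (b) places the whole fractional tiling in one tight component. This needs care, since $K_r(G)$ itself need not be tightly connected (see Appendix~\ref{app}).

\begin{theorem}\label{thm:main}
For all $\chi>1$ and $\mu>0$, there is $\eps>0$ such that the following holds for every sufficiently large $(\chi,\mu)$-Chv\'atal graph $G$ on $n$ vertices.
\begin{enumerate}[\upshape(a)]
\item Every $\eps$-approximation $G'$ of $G$ has a perfect fractional $\chi$-tiling. Moreover, $K_r(G')$ is linked, and it is connected if $r\ge3$.
\item If $\chi=r$, then there is $J\subseteq K_r(G)$ in which every vertex is linked to at least $\eps n^r$ edges, and which has the following property. For every $\eps$-approximation $G'$ of $G$, the hypergraph $J\cap K_r(G')$ on $V(G')$ is tightly connected, has a perfect fractional matching and contains all $r$-subsets of some $(r+1)$-set.
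\end{enumerate}
\end{theorem}

\subsection{Organisation of the paper}
In Section~\ref{sec:derive} we derive the embedding results from Theorem~\ref{thm:main}. Section~\ref{sec:outline} sketches its proof and Section~\ref{sec:notation} fixes notation. The core of the argument is in Section~\ref{sec:host}. Section~\ref{sec:sampling} contains two sampling tools, and Section~\ref{sec:proof} completes the proof. We close with open problems in Section~\ref{sec:conclusion}.

\section{From frameworks to embeddings}\label{sec:derive}

We use two known embedding theorems. The first is a special case of the main results of~\cite{LS}, in whose terminology $(G,J)$ is a robust zero-free Hamilton framework.

\begin{theorem}[Lang and Sanhueza-Matamala~\cite{LS}]\label{thm:LS}
For all $r,\Delta\ge2$ and $\eps>0$, there is $\beta>0$ such that the following holds for large $n$. Suppose that an $n$-vertex graph $G$ and $J\subseteq K_r(G)$ satisfy the conclusion of Theorem~\ref{thm:main}(b). Then $G$ contains the $(r-1)$th power of a Hamilton cycle, and every $r$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
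\end{theorem}

\begin{theorem}[Hurley, Joos and Lang~\cite{HJL}]\label{thm:HJL}
Let $r\ge2$ and $r-1<\chi<\chi_1<r$ with $\chi_1$ rational. Let $\Delta\in\mathbb N$, $\eps>0$, and let $n$ be large. Suppose that an $n$-vertex graph $G$ satisfies the conclusion of Theorem~\ref{thm:main}(a) with $\chi_1$ in place of $\chi$. Then $G$ contains every graph $H$ as in Theorem~\ref{thm:mixed}.
\end{theorem}

Theorem~\ref{thm:HJL} combines three statements of~\cite{HJL}, as follows. We may decrease $\eps$ so that it is rational and $\chi_1-\eps\ge\chi$. In the language of that paper, $G$ is an $\eps$-robust $(\chi_1,0;n^r,\ell)$-tiling framework, with $\ell=1$ for $r\ge3$ and $\ell=n^r$ for $r=2$. Their Proposition~5.9 replaces $n^r$ by a constant $t$. (For $r=2$ we may then take $\ell=t$, as tight and loose components coincide.) Their Lemma~2.3 finds the required flexi-chromatic subtilings of $H$, each on $O(n/\log n)$ vertices. Their Theorem~1.7, applied with $\chi_1-\eps$ and $\eps$, then embeds $H$.

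\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Parts (b) and (c) follow from Theorems~\ref{thm:main}(b) and~\ref{thm:LS}. Part (a) follows from (b) by cutting the cycle into segments of $r$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Choose a rational $\chi_1\in(\chi,r)$ with $\chi_1-\chi\le\mu/2$. Passing from $\chi$ to $\chi_1$ increases the bounds in (C1) and (C2) by at most $\mu n/2$. So every $(\chi,\mu)$-Chv\'atal graph is $(\chi_1,\mu/2)$-Chv\'atal. Now apply Theorems~\ref{thm:main}(a) and~\ref{thm:HJL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
We may assume that $\rho\le1$. Let $m$ be a multiple of $r$ with $\rho n/(2r)\le m\le\rho n/r$. Obtain $G^+$ by adding $m$ vertices adjacent to all others, and put $n^+=n+m$.

Let $i\le n/r$. The first alternative of \eqref{eq:BKT} gives (C1) for $G^+$ with surplus $2m/r$, and the second gives (C2) with surplus $m$. Now let $n/r<i\le n^+/r$. Either alternative at the index $n/r$ gives $(r-1)n/r$ vertices of degree at least $n-n/r$ in $G$. Hence $G^+$ has at least $(r-1)n/r+m\ge(r-1)i+m/r$ vertices of degree at least $n^+-i$.

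Thus $G^+$ is $(r,\rho/(4r^2))$-Chv\'atal, and it has a $K_r$-factor by Theorem~\ref{thm:cliques}. Discarding the cliques with a new vertex uncovers at most $(r-1)m\le\rho n$ vertices of $G$.
\end{proof}

\section{Proof outline}\label{sec:outline}

Suppose that $\chi=r$ and put $k=n/r$. To use the hypothesis, we must find one index at which both alternatives fail. If there is no perfect fractional tiling, then linear programming duality gives vertex weights $z$ for which every clique has non-negative sum, while the set $Z$ of negative vertices is non-empty. The right index turns out to be the total weight $t$ of the tiles that meet $Z$ in an optimal solution, rather than $|Z|$.

Indeed, exchanging a vertex into an optimal tile cannot lower its sum. So each of the at least $t$ vertices of $Z$ has at least $2k-t$ non-neighbours, which rules out the first alternative. Every vertex that is not positive has at least $t$ non-neighbours, and there are at most $(r-1)t$ positive vertices. This rules out the second. To stay in a single tight component, we use a different linear program, which gives priority to vertices of small degree, and finish with the Caro--Wei inequality.

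Exchanging vertices of small degree into tiles is an idea of Treglown~\cite{Tre}, and duality was applied to Koml\'os' theorem by Hladk\'y, Hu and Piguet~\cite{HHP}. For robustness we pass to random subsets of constant size, as in the work of Lang~\cite{Lan}. Such a subset inherits the degree condition and is unlikely to see any deleted edge.

\section{Notation}\label{sec:notation}

A vertex is \emph{universal} if it is adjacent to all other vertices. We write $\oN(v)=V(G)\sm N(v)$ and $f(v)=|\oN(v)|$. Note that $v\in\oN(v)$, unless we have placed a loop at $v$. For a function $p$ on the vertices and a set $X$, let $p(X)=\sum_{v\in X}p(v)$. For a tile $D$, let $D(v)$ be its load on $v$. This defines $D(X)$, and we put $z(D)=\sum_v D(v)z(v)$. The indicator vector of $X$ is $\mathbf 1_X$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and $a=b\pm c$ if $|a-b|\le c$.

\section{Host graph properties}\label{sec:host}

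In this section $G$ is a graph on $n$ vertices and $k=n/\chi$. Let $Y$ be the set of universal vertices if there are at least $r$ of them, and let $Y=\emptyset$ otherwise. We place a loop at each vertex of $Y$, so that $f$ vanishes on $Y$. The loops do not affect the definition of $K_r(G)$.

\begin{definition}
The graph $G$ is \emph{admissible} if for every real $0<x\le k$ at least one of the following holds:
\begin{enumerate}
\item[(A$_x$)] fewer than $x$ vertices satisfy $f(v)\ge(1+\sigma)k-\sigma x$;
\item[(B$_x$)] more than $(\chi-1)x$ vertices satisfy $f(v)<x$.
\end{enumerate}
\end{definition}

Call $v$ \emph{light} if $f(v)<k$, and \emph{heavy} otherwise. Both (A$_k$) and (B$_k$) say that
\begin{equation}\label{eq:heavy}
\text{fewer than $k$ vertices are heavy.}
\end{equation}
Our goal is to prove the following three lemmas.

\begin{lemma}[Space]\label{lem:space}
Every admissible graph has a perfect fractional $\chi$-tiling.
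\end{lemma}

\begin{lemma}[Space in one component]\label{lem:component}
Let $\chi=r$, let $G$ be admissible and let $W$ be an $r$-clique of light vertices. Then the tight component of $K_r(G)$ containing $W$ has a fractional matching giving every vertex of $G$ load $1$.
\end{lemma}

\begin{lemma}[Connectivity]\label{lem:connected}
If $r\ge3$ and $G$ is admissible, then $K_r(G)$ is connected.
\end{lemma}

\subsection{Exchanging vertices}
In this subsection and the next, a tile may repeat a looped vertex, in which case the loads of its entries are added.

\begin{proposition}\label{prop:exchange}
Let $z$ be a real function on the vertices, let $Z=\{v:z(v)<0\}$, and let $D$ be a tile with $z(D)=0$. Suppose that $z(D')\ge0$ for every tile $D'$ obtained from $D$ by permuting the entries or by replacing one entry.
\begin{enumerate}[\upshape(a)]
\item If $D$ meets $Z$, then $D(Z)\ge1$, and $D(\oN(v))\ge1$ for every $v$ with $z(v)\le0$.
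\item If $D$ avoids $Z$, then $z$ vanishes on $D$, and $D(\oN(v))\ge1+\sigma$ for every $v\in Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=(v_1,\dots,v_r)$. We may assume that $v_r$ maximises $z$ on $D$. For $\sigma=1$ the order is irrelevant, and for $\sigma<1$ a transposition would otherwise give a negative tile.

Suppose that $D$ meets $Z$. Then $z(v_r)>0$, so one of $v_1,\dots,v_{r-1}$ lies in $Z$. If a vertex $v$ with $z(v)\le0$ were adjacent to all of $v_1,\dots,v_{r-1}$, then replacing $v_r$ by $v$ would give a negative tile. This proves (a).

If $D$ avoids $Z$, then $z$ vanishes on $D$ because $z(D)=0$. If $v\in Z$ were non-adjacent to at most one entry, it could replace an entry and produce a negative tile. Since any two entries carry load at least $1+\sigma$, this proves (b).
\end{proof}

\subsection{Space}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
Add a new looped vertex $\star$ that is adjacent to everything. Among all non-negative weightings of tiles that give load exactly $1$ to every vertex of $G$, let $\omega$ minimise the load $\lambda$ on $\star$. Such weightings exist, since $(v,\star,\dots,\star)$ is a tile for every $v$.

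Suppose that $\lambda>0$. By duality and complementary slackness, there is a function $z$ with $z(\star)=1$ and $z(V(G))=-\lambda$, such that $z(D)\ge0$ for all tiles, with equality on the support of $\omega$. The set $Z=\{v:z(v)<0\}$ is a non-empty subset of $V(G)$. The total weight of $\omega$ is $K=(n+\lambda)/\chi>k$. Let $t>0$ be the total weight of the tiles that meet $Z$. We sum the inequalities of Proposition~\ref{prop:exchange} with weights $\omega$. As every vertex of $G$ has load $1$, we obtain $|Z|\ge t$ and
\begin{align}
f(v)&\ge t+(1+\sigma)(K-t)&&\text{for } v\in Z,\label{eq:neg}\\
f(v)&\ge t&&\text{for } v\in V(G)\text{ with } z(v)\le0.\label{eq:nonpos}
\end{align}

By \eqref{eq:neg} every vertex of $Z$ is heavy, so $t\le|Z|<k$ by \eqref{eq:heavy}. Also by \eqref{eq:neg}, every $v\in Z$ has $f(v)\ge(1+\sigma)k-\sigma t$. So (A$_t$) fails. In the support of $\omega$, a vertex with $z(v)>0$ occurs only in tiles that meet $Z$, and each such tile puts load at most $\chi-1$ outside $Z$. So at most $(\chi-1)t$ vertices of $G$ have $z(v)>0$, and (B$_t$) fails by \eqref{eq:nonpos}. This contradiction shows that $\lambda=0$.

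It remains to remove repeated vertices, which all lie in $Y$. In each tile, replace the entries from $Y$ by distinct vertices of $Y$ chosen uniformly at random, and take expectations. This is possible since $Y$ is empty or $|Y|\ge r$. The loads outside $Y$ do not change. The loads on $Y$ are equal and still sum to $|Y|$.
\end{proof}

\subsection{Tight connectivity}
We first identify a tightly connected core.

\begin{proposition}\label{prop:core}
Let $r\ge2$ and $k>0$. Let $G$ be a loopless graph on at least $rk$ vertices, and let $\Lambda\subseteq V(G)$ satisfy $|V(G)\sm\Lambda|<k$ and $f(v)<k$ for all $v\in\Lambda$. Let $J_0$ consist of the $r$-cliques with at least $r-1$ vertices in $\Lambda$. Then $\Lambda$ contains an $r$-clique, $J_0$ is tightly connected, and $J_0$ contains all $r$-subsets of some $(r+1)$-set.
\end{proposition}

\begin{proof}
By counting non-neighbours, any set of at most $r-1$ vertices of $\Lambda$ has a common neighbour in $\Lambda$, and any $r$ vertices of $\Lambda$ have a common neighbour in $G$. So every smaller clique in $\Lambda$ extends to an $r$-clique in $\Lambda$, and then to an $(r+1)$-clique whose $r$-subsets lie in $J_0$. Moreover, every edge of $J_0$ shares at least $r-1$ vertices with an $r$-clique in $\Lambda$.

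It remains to join two $r$-cliques $W,W'\subseteq\Lambda$ within $J_0$, which we do by induction on $r$. Pick $w\in W$ and $w'\in W'$. If $r=2$, we pass through the edges $wu$ and $uw'$, where $u$ is a common neighbour of $w$ and $w'$.

Let $r\ge3$. For $u\in\Lambda$, the graph $G[N(u)]$ and the set $\Lambda\cap N(u)$ satisfy the assumptions with $r-1$ in place of $r$. Hence any two intersecting $r$-cliques in $\Lambda$ lie in the same tight component of $J_0$. Choose a common neighbour $u\in\Lambda$ of $w$ and $w'$, and extend $uw$ and $uw'$ to $r$-cliques $W_1,W_2\subseteq\Lambda$. Consecutive members of $W,W_1,W_2,W'$ intersect, so we are done.
\end{proof}

We also need the weighted form of the inequality of Caro~\cite{Caro} and Wei~\cite{Wei}.

\begin{proposition}\label{prop:CW}
A loopless graph with positive vertex weights $p$ contains a clique of order at least $\sum_u p(u)/p(\oN(u))$.
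\end{proposition}

\begin{proof}
Give each vertex $u$ an independent exponential random variable of rate $p(u)$. Select $u$ if its value is the smallest in $\oN(u)$, which happens with probability $p(u)/p(\oN(u))$. The selected vertices form a clique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:component}]
Suppose first that $Y\ne\emptyset$. Then any $r$-clique can be moved into $Y$ one vertex at a time. So $K_r(G)$ is tightly connected and Lemma~\ref{lem:space} applies. We may therefore assume that $G$ has no loops.

Let $T$ be the tight component containing $W$, and let $Q$ be the set of heavy vertices. By \eqref{eq:heavy} and Proposition~\ref{prop:core},
\begin{equation}\label{eq:inT}
\text{every $r$-clique with at least $r-1$ light vertices belongs to $T$.}
\end{equation}
Consider the non-negative weightings of $T$ in which all loads are at most $1$. Let $\omega$ maximise the total load on $Q$ and, subject to this, the total weight $K$. Let $m(v)$ be $1$ minus the load on $v$. Put $U=m(Q)$ and $k'=k-K$, so that $m(V(G))=rk'$. Suppose for a contradiction that $k'>0$.

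\medskip\noindent\emph{Step 1: We have $U\ge2k'$.}
Let $u$ be light with $m(u)>0$. We claim that every clique $D$ in the support of $\omega$ meets $\oN(u)$. Otherwise $D\cup\{u\}$ is an $(r+1)$-clique, and its $r$-subsets lie in $T$. Decrease $\omega(D)$ by a small $\delta>0$, and increase the weight of each of the other $r$ subsets by $\delta/(r-1)$. This raises the load on $u$ and changes no other load, contrary to the choice of $\omega$. The claim gives
\[
m(\oN(u))\le f(u)-K<k'.
\]

Suppose that $m(V(G)\sm Q)>(r-2)k'$. Then we can greedily choose $r-1$ pairwise adjacent light vertices on which $m$ is positive. As $m(V(G))=rk'$, they have a common neighbour on which $m$ is positive. The resulting clique lies in $T$ by \eqref{eq:inT}, and its weight can be increased, a contradiction. Hence $U\ge2k'$.

\medskip\noindent\emph{Step 2: Finding the index.}
We apply duality to the first objective. There is $y\colon V(G)\to\mathbb R_{\ge0}$ such that $y(D)\ge|D\cap Q|$ for all $D\in T$, with equality on the support of $\omega$, and $y(v)=0$ whenever $m(v)>0$. Put $z=y-\mathbf 1_Q$ and $Z=\{v:z(v)<0\}$. Then $Z\subseteq Q$. If $m(v)>0$, then $z(v)=-1$ for heavy $v$ and $z(v)=0$ for light $v$. Since $T$ is a tight component, Proposition~\ref{prop:exchange} applies to every clique in the support of $\omega$.

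Let $t$ be the total weight of the cliques that meet $Z$, and set $x=t+U$. The total load on $Z$ is at least $t$, and $m(Z)=U$. So $0<x\le|Z|<k$. For $v\in Z$, Proposition~\ref{prop:exchange} and Step~1 give
\[
f(v)\ge t+2(K-t)=2k-2k'-t\ge2k-x.
\]
Thus (A$_x$) fails, and so (B$_x$) holds. In other words, the set $L=\{u:f(u)<x\}$ has more than $(r-1)x$ elements. All of them are light.

\medskip\noindent\emph{Step 3: A negative clique.}
Let $p(v)$ be $1$ minus the load that $v$ receives from cliques meeting $Z$. Note that $p\ge m$. Let $L'=\{u\in L:p(u)>0\}$. A clique meeting $Z$ has at most $r-1$ light vertices, so
\begin{equation}\label{eq:pL}
p(L')\ge|L|-(r-1)t>(r-1)U.
\end{equation}
Let $u\in L'$. Either $m(u)>0$, or $u$ lies in a clique of the support that avoids $Z$. In both cases $z(u)=0$. By Proposition~\ref{prop:exchange}(a), we get $p(\oN(u))\le f(u)-t<U$. Since $L'$ and $Q$ are disjoint and $p\ge m$, it follows that
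\begin{equation}\label{eq:budget}
p(\oN(u)\cap L')<U-m(\oN(u)\cap Q)=m(N(u)\cap Q).
\end{equation}

Now let $v\in Q$ with $m(v)>0$. An $(r-1)$-clique in $N(v)\cap L'$ would form with $v$ a clique $D$ with $z(D)=-1$, and $D\in T$ by \eqref{eq:inT}. So there is no such clique. Proposition~\ref{prop:CW}, applied to $G[N(v)\cap L']$, yields
\[
\sum_{u\in N(v)\cap L'}\frac{p(u)}{p(\oN(u)\cap L')}\le r-2 .
\]
We multiply by $m(v)$ and sum over $v\in Q$. By \eqref{eq:budget},
\[
(r-2)U\ge\sum_{u\in L'}p(u)\,\frac{m(N(u)\cap Q)}{p(\oN(u)\cap L')}\ge p(L').
\]
This contradicts \eqref{eq:pL}. Hence $k'=0$, as required.
\end{proof}

\subsection{Connectivity}
The following argument is adapted from the P\'osa-type case~\cite[Proposition~5.8]{HJL}.

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
If $Y\neq\emptyset$, then every vertex lies in an $r$-clique together with any given vertex of $Y$, and we are done. Otherwise $f\ge1$, so (B$_x$) fails for $x=\min\{1,k\}$. Then (A$_x$) shows that $f(v)<(1+\sigma)k$ for all $v$. So every vertex has more than $(r-2)k\ge k$ neighbours, and one of them is light by \eqref{eq:heavy}. Any two light vertices have a common neighbour, as $n>2k$. Thus the edges with a light endpoint form a connected spanning subgraph.

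It suffices to extend each such edge to an $r$-clique. Its endpoints have more than $n-k-(1+\sigma)k=(r-3)k$ common neighbours. By \eqref{eq:heavy} we can greedily add $r-3$ light vertices, each of which removes fewer than $k$ common neighbours. At least one common neighbour remains, and it completes the clique.
\end{proof}

\section{Sampling}\label{sec:sampling}

Let $G$ be $(\chi,\mu)$-Chv\'atal with $\mu\le1$, and put $\eta=\mu/(20r)$. For a real $d$, let $V_d$ be the set of vertices of degree at least $d$ in $G$. A set $S\subseteq V(G)$ is \emph{typical} if every $S'\subseteq S$ with $|S\sm S'|\le r$ satisfies
\begin{enumerate}[(T1)]
\item $|N(u)\cap S'|=(\deg_G(u)/n\pm\eta)|S'|$ for all $u\in S$, and
\item $|V_d\cap S'|=(|V_d|/n\pm\eta)|S'|$ for all $d$.
\end{enumerate}

\begin{lemma}\label{lem:sample}
Let $1/n\ll1/s\ll\mu,1/r$ and $v\in V(G)$. A uniformly random $s$-set $S\ni v$ is typical with probability at least $1-s^{-2}$. Moreover, every typical $s$-set $S\ni v$ has the following properties.
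\begin{enumerate}[\upshape(a)]
\item The graph $G[S']$ is admissible for every $S'\subseteq S$ with $|S\sm S'|\le r$.
\item The set $S_0=S\sm\{v\}$ contains $r$ universal vertices of $G$, or $v$ has fewer than $(1+\sigma)|S_0|/\chi$ non-neighbours in $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $V_d$ is a final segment of an ordering of $V(G)$ by degree. As $s$ is large, it suffices to control the proportion of $S$, up to an error of $\eta/4$, in $s$ neighbourhoods and in $O(1/\eta)$ evenly spaced final segments. By Hoeffding's inequality for sampling without replacement, each of these estimates fails with probability $e^{-\Omega(\eta^2s)}$. A union bound proves the first statement.

For (a), put $s'=|S'|$, and let $f'$ be the function $f$ of $G[S']$ as in Section~\ref{sec:host}. Let $x=\xi s'$ with $0<\xi\le1/\chi$, and suppose that (A$_x$) fails. Then at least $x$ vertices of $S'$ have at most $(r-2)s'/\chi+\sigma x$ neighbours in $S'$. By (T1) and (T2), the graph $G$ has at least $\max\{1,(\xi-\eta)n\}$ vertices of degree at most $((r-2)/\chi+\sigma\xi+\eta)n$.

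Let $i=\max\{1,\lfloor(\xi-2\eta)n\rfloor\}$, so that $(\xi-3\eta)n\le i\le n/\chi$. Then $d_i\le(r-2)n/\chi+\sigma i+4\eta n$. So (C1) fails at $i$, and (C2) holds. By (T2),
\[
|V_{n-i}\cap S'|\ge\big((\chi-1)(\xi-3\eta)+\mu-\eta\big)s'\ge(\chi-1)x+\mu s'/2 .
\]
If $i=1$, then these vertices are universal and there are at least $r$ of them, so $f'$ vanishes on them. If $i>1$, then by (T1) they satisfy $f'(u)\le(i/n+\eta)s'<x$. In both cases (B$_x$) holds.

For (b), apply Definition~\ref{def:chvatal} with $i=1$. If (C2) holds, then $G$ has at least $\mu n$ universal vertices, and (T2) gives the first outcome. If (C1) holds, then by (T1) the vertex $v$ has more than $(r-2)|S_0|/\chi$ neighbours in $S_0$, which is the second outcome.
\end{proof}

The next lemma assembles local fractional tilings into a global one. Its proof uses an averaging argument of the kind found in the work of Alon, Huang and Sudakov~\cite{AHS}.

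\begin{lemma}\label{lem:global}
Let $|V|>2s$ and let $\mathcal C\subseteq\mathbb R^V$ be a finitely generated cone. Suppose that for each $v\in V$, a proportion of at least $1-1/(2s)$ of the $s$-sets $S\ni v$ satisfy $\mathbf 1_S\in\mathcal C$. Then $\mathbf 1_V\in\mathcal C$.
\end{lemma}

\begin{proof}
Suppose not. By Farkas' lemma, there is $z\in\mathbb R^V$ with $z(V)<0$ whose inner product with each element of $\mathcal C$ is non-negative. Let $v$ minimise $z$, and put $a=-z(v)>0$ and $w=z+a\mathbf 1_V$. Then $w\ge0$, $w(v)=0$ and $w(V)<a|V|$. For a uniformly random $s$-set $S\ni v$,
\[
\mathbb E\,w(S)\le\frac{(s-1)\,w(V)}{|V|-1}<\Big(1-\frac1{2s}\Big)sa .
\]
By Markov's inequality, $z(S)=w(S)-sa$ is negative with probability greater than $1/(2s)$. Such sets satisfy $\mathbf 1_S\notin\mathcal C$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

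We may assume that $\mu\le1$. Choose $1/n\ll\eps\ll1/s\ll\mu,1/r$. Let $G'$ be an $\eps$-approximation of $G$ and let $v\in V(G')$. Let $S$ be a uniformly random $s$-subset of $V(G)$ containing $v$, and put $S_0=S\sm\{v\}$.

Call $S$ \emph{clean} if it is typical, $S\subseteq V(G')$ and $G'[S]=G[S]$. At most $\eps n$ vertices are missing from $G'$, and each vertex of $G'$ has lost at most $\eps n$ neighbours. So by Lemma~\ref{lem:sample}, the set $S$ fails to be clean with probability at most $s^{-2}+4s^2\eps\le2s^{-2}$. Conditioning on $S\subseteq V(G')$ makes $S$ uniform among the $s$-subsets of $V(G')$ containing $v$, and can only decrease this probability.

We will use the following consequence of Lemma~\ref{lem:sample}(b) twice.
\begin{enumerate}
\item[($*$)] Let $S$ be typical and let $\omega$ be a perfect fractional $\chi$-tiling of $G[S_0]$. Then $S_0$ contains $r$ universal vertices of $G$, or $v$ has at least $r-1$ neighbours in some tile of the support of $\omega$.
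\end{enumerate}
Indeed, $\omega$ has total weight $|S_0|/\chi$. If $v$ had two non-neighbours in every tile of the support, it would have at least $(1+\sigma)|S_0|/\chi$ non-neighbours in $S_0$.

\subsection*{Part (a)}
Suppose that $S$ is clean. By Lemmas~\ref{lem:sample}(a) and~\ref{lem:space}, both $G'[S]$ and $G'[S_0]$ have perfect fractional $\chi$-tilings. We apply Lemma~\ref{lem:global} to the cone generated by the load vectors of the tiles of $G'$. This gives a perfect fractional $\chi$-tiling of $G'$. By ($*$), the vertex $v$ is linked in $K_r(G')$.

If $r\ge3$, then $K_r(G'[S])$ is connected by Lemma~\ref{lem:connected}. Since $S$ is clean with probability greater than $1/2$, the component of $v$ in $K_r(G')$ contains more than half of the vertices of $G'$. This holds for every $v$, so $K_r(G')$ is connected.

\subsection*{Part (b)}
Now let $\chi=r$.

\medskip\noindent\emph{Step 1: Defining $J$.}
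Put $c=\mu/(2r)$, $i=\lfloor(1/r-c)n\rfloor$ and $\Lambda=V_{n-i}$. If (C1) holds at $i$, then $d_i\ge n-i$, and so $|\Lambda|\ge n-i$. If (C2) holds at $i$, then $|\Lambda|\ge(r-1)i+\mu n$. In both cases
\begin{equation}\label{eq:Lambda}
|V(G)\sm\Lambda|\le(1/r-c)n,\qquad\text{and}\qquad n-\deg_G(u)\le(1/r-c)n\ \text{ for all }u\in\Lambda .
\end{equation}
Let $J_0$ consist of the $r$-cliques of $G$ with at least $r-1$ vertices in $\Lambda$, and put $\gamma=s^{-r-2}$. Obtain $J_{a+1}$ from $J_a$ as follows. Whenever an $(r-1)$-set lies in at least $\gamma n$ edges of $J_a$, add all $r$-cliques of $G$ that contain it. Let $J$ be the hypergraph at which this process stabilises. Note that $J$ depends only on $G$. Write $J'=J\cap K_r(G')$.

\medskip\noindent\emph{Step 2: Tight connectivity.}
By \eqref{eq:Lambda} and $\eps\ll c$, Proposition~\ref{prop:core} applies to $G'$ and $\Lambda\cap V(G')$ with $k=v(G')/r$. So $J_0\cap K_r(G')$ is tightly connected and contains all $r$-subsets of some $(r+1)$-set.

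Consider an edge of $J'$ that lies in $J_{a+1}\sm J_a$. One of its $(r-1)$-subsets lies in at least $\gamma n$ edges of $J_a$. At most $(r-1)\eps n<\gamma n$ of these are not cliques of $G'$. So our edge is adjacent to an edge of $J_a\cap K_r(G')$. By induction on $a$, the hypergraph $J'$ is tightly connected.

\medskip\noindent\emph{Step 3: Fractional matchings in the sample.}
Call an edge of $J$ \emph{thin} if one of its $(r-1)$-subsets lies in fewer than $\gamma n$ edges of $J$. There are at most $\gamma n^r$ thin edges, and each lies in $S_0$ with probability at most $(s/n)^r$. So with probability at least $1-3s^{-2}$, the set $S$ is clean and $S_0$ contains no thin edge. Fix such a set $S$. By the definition of $J$,
\begin{equation}\label{eq:closed}
\text{every $r$-clique of $G$ sharing $r-1$ vertices with an edge of $J[S_0]$ belongs to $J$.}
\end{equation}

Let $S'\subseteq S_0$ with $|S\sm S'|\le r$. We claim that $J[S']$ has a perfect fractional matching. By \eqref{eq:Lambda}, (T1), (T2) and $\eta<c$, fewer than $|S'|/r$ vertices of $S'$ lie outside $\Lambda$. For the same reasons, every vertex of $\Lambda\cap S'$ is non-adjacent to fewer than $|S'|/r$ vertices of $S'$, itself included. So $\Lambda\cap S'$ contains an $r$-clique $W$ by Proposition~\ref{prop:core}, and the vertices of $W$ are light in $G[S']$. Since $W\in J_0$, property \eqref{eq:closed} shows that the tight component of $K_r(G[S'])$ containing $W$ lies in $J$. The claim now follows from Lemmas~\ref{lem:sample}(a) and~\ref{lem:component}.

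\medskip\noindent\emph{Step 4: Linkage and space.}
We apply ($*$) to a perfect fractional matching of $J[S_0]$. Any $r$ universal vertices of $G$ form an edge of $J_0$. So in either outcome there is an edge $D\in J[S_0]$ with an $(r-1)$-subset $P\subseteq N(v)$. By \eqref{eq:closed} we have $P\cup\{v\}\in J$, so $v$ is linked to $D$ in $J$.

In the case $G'=G$, this shows that with probability at least $1/2$ the set $S_0$ contains an edge linked to $v$. Hence every vertex of $G$ is linked in $J$ to at least $(n/s)^r/2\ge\eps n^r$ edges.

Finally, for general $G'$, give weight $1$ to $P\cup\{v\}$ and apply Step~3 to $S'=S_0\sm P$. This yields a perfect fractional matching of $J[S]$, and $J[S]=J'[S]$ because $S$ is clean. As $3s^{-2}\le1/(2s)$, Lemma~\ref{lem:global} applies to the cone generated by the edges of $J'$. Thus $J'$ has a perfect fractional matching. \qed

\section{Conclusion}\label{sec:conclusion}

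The main remaining problem is to remove the error term from Theorem~\ref{thm:cliques}(a), at least for large $n$. This would also settle the exact P\'osa-type conjecture of~\cite{BKT} for large graphs. A stability approach would have to handle degree sequences for which \eqref{eq:BKT} is tight at linearly many indices.

Chv\'atal's condition is optimal in a strong sense: every sequence violating it is dominated by the degree sequence of a non-Hamiltonian graph. We do not claim this for \eqref{eq:BKT} when $r\ge3$, and it would be interesting to describe all degree sequences that force a $K_r$-factor.

One may also seek Chv\'atal-type forms of other recent results. Two candidates are the tiling theorem with constant leftover of Gao, Guo, Wang and Zhang~\cite{GGWZ}, which assumes an Ore-type condition, and the theorem of Lin and Yang~\cite{LY} on spanning subgraphs of bounded degree and arbitrary bandwidth.

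\appendix
\section{Constructions}\label{app}

\subsection{Both alternatives are tight}
The following examples are essentially those of~\cite{BKT}. Let $n=rk$ and $1\le j<k$. In both, $I$ is an independent set of size $j$, the set $S$ consists of universal vertices, and $X$ is a clique with no edges to $I$.

First let $V(G)=I\cup S\cup X$ with $|S|=(r-1)j-1$. The second alternative of \eqref{eq:BKT} holds for all $i\ne j$, and at $i=j$ the degree in question is $n-j-1$. There is no $K_r$-factor, since covering $I$ requires $(r-1)j$ vertices of $S$.

Next let $|S|=j-1$ and $|X|=2k-2j+1$. Add $r-2$ independent sets of size $k$, each joined to all vertices outside itself. The first alternative holds for all $i\neq j$, and $d_j=(r-2)k+j-1$. There is no $K_r$-factor, since every $r$-clique meeting $I$ also meets $S$.

\subsection{Several tight components}
Let $n$ be a large multiple of $40$. Take two vertices $x,y$, an independent set $A$ of size $n/10$, and a clique $B_1\cup B_2\cup B_3$ with $|B_1|=7n/20$ and $|B_2|=|B_3|=11n/40-1$. Join $x$ and $y$ to each other and to $A$. Also join $A$ to $B_1$, $x$ to $B_2$ and $y$ to $B_3$.

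This graph is $(3,1/100)$-Chv\'atal. Indeed, (C1) holds for $i\le2$. The set $B_1$ gives (C2) for $3\le i\le|A|+1$, and the whole clique gives (C2) for larger $i$. However, the triangles $xya$ with $a\in A$ form a tight component of their own.

\end{document}
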